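\documentclass[10pt,a4paper]{article}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!q}}

\title{Blocking Planes by Lines in $\PG(n,q)$ without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider how few lines of $\PG(n,q)$ can be chosen so that every plane
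contains one of them. Kovács, Nagy and Szabó proved an upper bound with error
term $O(q^{2n-12})$ by analysing a recursive construction. We give a one-page
proof of their theorem from a single explicit set of lines, with no recursion,
polarities or machine computation. The error term is at most $10q^{2n-12}$ for
all $n$ and $q$. As a supplement, we find a closed formula for the polynomials
produced by their recursion.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, $\PG(n,q)$ is the projective space of
dimension $n$ over the field $\F_q$, and a $d$-space is a subspace of projective
dimension $d$.

A family of $t$-spaces is an \emph{$(s,t)$-blocking set} if each $s$-space
contains a member of the family. Bose and Burton \cite{BB} found the smallest
examples for $t=0$. For $t\ge1$ the minimum size is known only in special ranges
of the parameters \cite{BU,EM,Metsch}. In design theory these families appear as
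$q$-Turán designs and, dually, as $q$-covering designs \cite{Etzion,EV}.

\paragraph{Known results in the case $(s,t)=(2,1)$.}

We keep the notation of \cite{KNS}.

\begin{defn}
The minimum size of a $(2,1)$-blocking set of $\PG(n,q)$ is written $f(n,q)$.
\end{defn}

Clearly $f(2,q)=1$. Furthermore, $f(3,q)=q^2+1$ by Beutelspacher and Ueberberg
\cite{BU}, and $f(4,q)=q^4+2q^2+q+1$ by Eisfeld and Metsch \cite{EM}. For
$n\ge5$, the $q$-analogue of the Schönheim bound \cite{EV} then gives
\begin{equation}\label{eq:lower}
f(n,q)\ge q^{2n-4}+2q^{2n-6}+q^{2n-7}+2q^{2n-8},
\end{equation}
see \cite[Proposition 1.8]{KNS}. In the other direction, for $n\in\{4,5\}$ the
constructions of \cite{EM,Metsch} have
\begin{equation}\label{eq:M}
M(n,q)=(q^2+1)\,q^{2n-6}+(q^2+q+1)\,q^{n-4}\,\frac{q^{n-3}-1}{q-1}
\end{equation}
lines, see \cite[Section 2]{Etzion}. For general $n$, the main result of
\cite{KNS} reads as follows.

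\begin{theorem}[Kovács, Nagy and Szabó, {\cite[Theorem 1.9]{KNS}}]\label{thm:KNS}
For each fixed $n\ge2$, as $q$ runs through the prime powers,
\begin{multline*}
f(n,q)\le q^{2n-4}+2q^{2n-6}+2q^{2n-7}\\
+3q^{2n-8}+3q^{2n-9}+3q^{2n-10}+3q^{2n-11}+O(q^{2n-12}).
\end{multline*}
\end{theorem}

Their proof, the only earlier one we know of, rests on the inequality
\begin{equation}\label{eq:rec}
f(n,q)\le q^{2k+2}f(n-k-1,q)+f(k,q)+\sum_{i=0}^kq^i\sum_{j=k}^{n-2}q^j .
\end{equation}
It is derived from a $k$-space $K$ and a polarity for which $K$ is absolute,
and this forces $k\le\frac{n-1}2$. The inequality must therefore be iterated.
The choice $k=n-2^{\lfloor\log_2n\rfloor}$ leads to polynomials $f^*(n,q)$, an
induction shows that their top coefficients stabilise, and these coefficients
are read from a computed table for $n\le9$.

\paragraph{A direct proof.}

We show that none of this iteration is necessary. The coefficients in
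Theorem~\ref{thm:KNS} come from the geometric series in \eqref{eq:M}, and in
every dimension fewer than $4q^{2n-12}$ lines are needed beyond $M(n,q)$. This
gives Theorem~\ref{thm:KNS} with an absolute constant.

\begin{theorem}[Explicit upper bound]\label{thm:main}
For every $n\ge2$ and every prime power $q$,
\begin{multline*}
f(n,q)< q^{2n-4}+2q^{2n-6}+2q^{2n-7}\\
+3q^{2n-8}+3q^{2n-9}+3q^{2n-10}+3q^{2n-11}+10q^{2n-12}.
\end{multline*}
\end{theorem}

Two ingredients go back to Eisfeld and Metsch \cite{EM,Metsch}: lifting a spread
from the quotient by a subspace $K$, and adding the lines through each point
$P\in K$ inside a hyperplane that varies with $P$. We take them, together with
the sorting of planes by their intersection with $K$, from
\cite[Section 3.3]{KNS}. What is new is to give $K$ codimension $4$ for
\emph{all} $n$, and to define the hyperplanes by one fixed bilinear form which is
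allowed to be degenerate. The form fails to define a hyperplane only on a
subspace $R$ of codimension $4$ in $K$. We repair this by adding all lines of
$K$ that meet $R$, and these fit into the error term.

Section~\ref{sect:prelim} fixes the notation, and Section~\ref{sect:constr}
contains the whole proof of Theorem~\ref{thm:main}; it uses none of the results
quoted above. Section~\ref{sect:closed} is a supplement in which the exact bounds
$f^*(n,q)$ are also obtained from a direct construction. We close with an open
problem.

\section{Preliminaries}\label{sect:prelim}

We identify subspaces of $\PG(n,q)$ with the underlying subspaces of
$\F_q^{n+1}$. Vectors are written $x=(x_0,\dots,x_n)$, with the convention that
$x_i=0$ for $i>n$. Let $X_a$ be the subspace $x_0=\dots=x_{a-1}=0$. It is an
$(n-a)$-space if $a\le n$, and it is empty otherwise.

An $(m-1)$-space has $[m]=\frac{q^m-1}{q-1}$ points and
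$\qbinom m2=\frac{(q^m-1)(q^{m-1}-1)}{(q^2-1)(q-1)}$ lines, and each of its
points lies on $[m-1]$ of these lines. We read both symbols as $0$ when $m\le0$.
As $q\ge2$, for every integer $m$ we have
\begin{equation}\label{eq:est}
[m]<\frac{q^m}{q-1}\le q^m,\qquad
\qbinom m2<\frac{q^{2m-4}}{(1-q^{-2})(1-q^{-1})}<3q^{2m-4}.
\end{equation}

The following fact is classical.

\begin{lemma}[Spread]\label{lem:spread}
There is a set $\cL$ of $q^2+1$ lines of $\PG(3,q)$ such that every plane
contains exactly one of them.
\end{lemma}

\begin{proof}
View $\F_q^4$ as $\F_{q^2}^2$. Its $q^2+1$ one-dimensional $\F_{q^2}$-subspaces
are lines that partition the points of $\PG(3,q)$. A plane has more than $q^2+1$
points, so two of them lie on the same line of the partition, and this line lies
in the plane. It is the only one, because coplanar lines meet.
\end{proof}

\section{Upper bound for \texorpdfstring{$f(n,q)$}{f(n,q)}: a direct
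construction}\label{sect:constr}

\subsection{The blocking set}

Let $n\ge3$. Put $K=X_4$ and $R=X_8$, and define
\[
\pi(x)=(x_0,x_1,x_2,x_3),\qquad
\beta(x,y)=x_0y_4+x_1y_5+x_2y_6+x_3y_7 .
\]
For a point $P=\gen y$ of $K\setminus R$, let $H_P$ be the hyperplane
$\{x:\beta(x,y)=0\}$. For a point $P$ of $R$, let $H_P$ be the hyperplane
$x_0=0$. In both cases $K\subseteq H_P$. Let
\begin{itemize}
\item $\cB_1$ be the set of lines that $\pi$ maps onto a member of $\cL$;
\item $\cB_2$ be the set of lines that meet $K$ in a single point $P$ and lie in
$H_P$;
\item $\cB_3$ be the set of lines of $K$ that lie in $X_5$ or meet $R$.
\end{itemize}

\begin{prop}[Direct construction]\label{prop:blocks}
The set $\cB_1\cup\cB_2\cup\cB_3$ is a $(2,1)$-blocking set of $\PG(n,q)$.
\end{prop}

\begin{proof}
Let $S$ be a plane.

\smallskip\noindent\emph{Case 1: $S\cap K$ is empty.}
Then $\pi$ maps $S$ isomorphically onto a plane of $\PG(3,q)$. By
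Lemma~\ref{lem:spread}, some line of $S$ belongs to $\cB_1$.

\smallskip\noindent\emph{Case 2: $S\cap K$ is a point $P$.}
The subspace $S\cap H_P$ has dimension at least $1$ and contains $P$. Any line
through $P$ in it belongs to $\cB_2$.

\smallskip\noindent\emph{Case 3: $S\cap K$ is a line $L$.}
If $L$ meets $R$, then $L\in\cB_3$. Otherwise, take a point $Q=\gen x$ of
$S\setminus K$. The equation $\beta(x,y)=0$ is linear and homogeneous in $y$, so
it is satisfied by some point $P=\gen y$ of $L$. Since $P\notin R$, this says
that $Q\in H_P$. Hence the line $PQ$ of $S$ belongs to $\cB_2$.

\smallskip\noindent\emph{Case 4: $S\subseteq K$.}
As $X_5$ is a hyperplane of $K$, there is a line in $S\cap X_5$, and it belongs
to $\cB_3$.
\end{proof}

\subsection{Computing the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $f(2,q)=1$, we may assume that $n\ge3$. By Proposition~\ref{prop:blocks},
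it is enough to count the three families.

Fix a basis $u,v$ of a member of $\cL$. Each line mapped onto it has a unique
basis of the form $(u,u'),(v,v')$ with $u',v'\in\F_q^{n-3}$, and every choice of
$u',v'$ occurs. Therefore
\begin{equation}\label{eq:B1}
|\cB_1|=(q^2+1)\,q^{2n-6}=q^{2n-4}+q^{2n-6}.
\end{equation}

Each of the $[n-3]$ points $P$ of $K$ lies on $[n-1]-[n-4]=(q^2+q+1)q^{n-4}$
lines of $H_P$ that are not in $K$. Using $q^2+q+1=(q+2)(q-1)+3$, we get
\begin{equation}\label{eq:B2}
\begin{split}
|\cB_2|&=(q^2+q+1)\,q^{n-4}\,[n-3]<q^{2n-7}\Bigl(q+2+\frac3{q-1}\Bigr)\\
&=q^{2n-6}+2q^{2n-7}+3q^{2n-8}+3q^{2n-9}+3q^{2n-10}+3q^{2n-11}
+\frac{3q^{2n-11}}{q-1},
\end{split}
\end{equation}
and the last term is at most $6q^{2n-12}$.

Finally, $X_5$ has $\qbinom{n-4}2$ lines, and each of the $[n-7]$ points of $R$
lies on $[n-4]-[n-5]=q^{n-5}$ further lines of $K$. By \eqref{eq:est},
\begin{equation}\label{eq:B3}
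|\cB_3|\le\qbinom{n-4}2+q^{n-5}[n-7]<4q^{2n-12}.
\end{equation}
The sum of \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:B3} gives the stated bound.
\end{proof}

\begin{remark}
A blocking criterion in \cite[Section 3.3]{KNS} already places no condition on
the hyperplanes along a line of $K$ that is itself chosen. The proof of
Theorem~\ref{thm:KNS} given there makes no use of this freedom. We use it for the
lines meeting $R$, and this is what removes the restriction $k\le\frac{n-1}2$.
\end{remark}

\section{A closed formula for the recursive bound}\label{sect:closed}

This section is not needed for Theorem~\ref{thm:main}. It shows that the
lower-order terms of $f^*(n,q)$ can also be reached without recursion. The
construction amounts to writing out the scheme of \cite{KNS} in coordinates.

The \emph{pivot} of a non-zero vector $x$ is the least $i$ with $x_i\ne0$. By
Gaussian elimination, every subspace has a basis with distinct pivots, and each
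non-zero vector of the subspace has one of these as its pivot.

\begin{defn}[Window]
A \emph{window} is a set $I=\{a,a+1,\dots,a+2b-1\}$, where $b\ge2$ is a power of
two and $a\ge0$ is a multiple of $2b$. Put
\[
\Gamma_I=\begin{cases}
\{(a+1,a+2),\,(a+2,a+3)\}&\text{if $b=2$,}\\
\{(i,j):a<i<a+b\le j<a+2b\}&\text{if $b\ge4$,}
\end{cases}
\]
and let $\Gamma$ be the union of $\Gamma_I$ over all windows.
\end{defn}

Two windows are nested or disjoint, and for $b\ge4$ both halves of $I$ are
windows. Thus $I$ is the smallest window containing any given pair of $\Gamma_I$,
so the sets $\Gamma_I$ are disjoint. For a line or plane $Y$, let $I(Y)$ be the
smallest window containing its pivots.

\begin{theorem}[Closed formula]\label{thm:closed}
For every $n\ge0$ and every prime power $q$,
\[
f(n,q)\le F(n,q):=\sum_{(i,j)\in\Gamma,\ j\le n}q^{2n-1-i-j}.
\]
\end{theorem}

\begin{proof}
After a change of basis in $\F_q^4$, the line spanned by the first two unit
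vectors is not in $\cL$. For a window $I$, put
\[
\pi_I(x)=(x_a,x_{a+1},x_{a+2},x_{a+3}),\qquad
\beta_I(x,y)=\sum_{r=a}^{a+b-1}(x_ry_{r+b}-x_{r+b}y_r).
\]
Choose a line $L$ with $I(L)=I$ if $b=2$ and $\pi_I(L)\in\cL$, or if $b\ge4$ and
the alternating form $\beta_I$ vanishes on $L$.

Let $S$ be a plane and $I=I(S)$. If $b=2$, then $\pi_I$ is injective on $S$ and
all lines of $S$ have window $I$, so one of them is chosen by
Lemma~\ref{lem:spread}. If $b\ge4$, then $S$ has a basis $u,v,w$ with distinct
pivots, those of $u,v$ lying in one half of $I$ and that of $w$ in the other.
Some non-zero $z\in\gen{u,v}$ satisfies $\beta_I(z,w)=0$. The line $\gen{z,w}$
has a pivot in each half, so its window is $I$ and it is chosen.

It remains to check that the number of chosen lines with window $I$ is the part
of the sum indexed by $\Gamma_I$. For $b=2$ these are the lines of $X_a$ that
$\pi_I$ maps onto a member of $\cL$. There are $q^{2(n-a)-4}+q^{2(n-a)-6}$ of
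them if $n\ge a+3$, as in \eqref{eq:B1}. There is one if $n=a+2$, and there are
none if $n\le a+1$, by our choice of basis. This agrees with the sum.

For $b\ge4$, a line with window $I$ lies in $X_a$ and meets $X_{a+b}$ in a single
point $\gen y$, whose pivot $j\le n$ is in the upper half of $I$. There are
$q^{n-j}$ points with pivot $j$. For each of them, $\beta_I(x,y)=0$ defines a
hyperplane of $X_a$ containing $X_{a+b}$. The chosen lines through $\gen y$ with
window $I$ are those lying in this hyperplane but not in $X_{a+b}$, and they
number
\[
[n-a-1]-[n-a-b]=\sum_{a<i<a+b}q^{n-1-i}.
\]
Multiplying by $q^{n-j}$ and summing over $j$ completes the count.
\end{proof}

\begin{remark}
We have $F(n,q)=f^*(n,q)$. Indeed, for $n=0,\dots,4$ the sum equals $0$, $0$,
$1$, $q^2+1$ and $q^4+2q^2+q+1$, which are the initial values of $f^*$. For
$n\ge5$, put $b=2^{\lfloor\log_2n\rfloor}$ and $k=n-b$. The pairs with $j<b$
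contribute $q^{2k+2}F(n-k-1,q)$. Those with $i\ge b$ are the translates by
$(b,b)$ of the pairs counted in $F(k,q)$, and they contribute $F(k,q)$. Those
with $0<i<b\le j\le n$ contribute the last term of \eqref{eq:rec}. This is the
recursion that defines $f^*$ in \cite[Section 3.4]{KNS}. Hence the coefficient of
$q^{2n-1-m}$ in $f^*(n,q)$ is the number of pairs $(i,j)\in\Gamma$ with $i+j=m$
and $j\le n$.
\end{remark}

\section{Concluding remarks and open problems}

Our blocking sets are no smaller than those of \cite{KNS}; the gain lies in the
proof and in the explicit form of the bounds. In particular, the gap between
\eqref{eq:lower} and Theorem~\ref{thm:main} remains. Since
$|\cB_1|+|\cB_2|=M(n,q)$, Section~\ref{sect:constr} shows that
$f(n,q)<M(n,q)+4q^{2n-12}$ for all $n\ge3$. The equality $f(n,q)=M(n,q)$ holds
for $n\in\{3,4\}$. According to \cite{KNS}, Metsch \cite{Metsch} announced it for
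$n=5$ and large $q$, without publishing the argument.

\begin{problem}
Is $f(n,q)=M(n,q)+O(q^{2n-12})$ for every fixed $n\ge5$?
\end{problem}

\end{document}
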